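\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\newsection}[1]{\section{#1}\par\noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\tphi}{{\tilde\phi}}
\newcommand{\tU}{{\tilde U}}
\newcommand{\BK}{\Box_{\mathbf K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Energy growth for defocusing waves on Kerr black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider large solutions of defocusing wave equations for a complex scalar field on the Kerr space-time. Our main result is that energy boundedness and local energy decay both fail for $\BK u=|u|^{p-1}u$ on every rotating subextremal Kerr background, provided $p>1$ is close to $1$. This follows from the construction of a time periodic solution which extracts energy from the black hole at a constant rate and radiates it to infinity. As a second application, we modify the energy critical nonlinearity $|u|^4u$ on a compact range of amplitudes, keeping it defocusing, so that the equation has a global finite energy solution whose energy grows linearly in time.
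\end{abstract}

\maketitle

\newsection{Introduction}

Linear waves on a subextremal Kerr background have uniformly bounded energy, and their local energy decays. This was proved for small angular momentum in \cite{TT}, \cite{DR1}, \cite{AB}, and in the full range in \cite{DRS}. The Strichartz estimates of \cite{MMTT} and \cite{Toh} extend the energy bound to small solutions of the energy critical wave equation when the angular momentum is small. It is natural to ask whether the smallness of the data can be dropped when the nonlinearity is defocusing, as it can in Minkowski space. We show here that on a rotating black hole the defocusing sign is not enough, even for one scalar field with a pure power nonlinearity.

Let $0<|a|<M$ and set
\[
\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad \sigma^2=r^2+a^2 .
\]
In Boyer-Lindquist coordinates the d'Alembertian of the Kerr metric is
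\begin{equation}\label{box}
\rho^2\BK=\partial_r(\Delta\partial_r)-\frac1\Delta(\sigma^2\partial_t+a\partial_\phi)^2
+\Delta_{\S^2}+a^2\sin^2\theta\,\partial_t^2+2a\,\partial_t\partial_\phi .
\end{equation}
The event horizon is at $r=r_+$, and its angular velocity is $\Omega=a/(r_+^2+a^2)$. After reflecting $\phi$ we may assume that $a>0$.

The functions $v_+=t+r^*$ and $\phi_+=\phi+\int a\Delta^{-1}dr$, where $dr^*=\sigma^2\Delta^{-1}dr$, are regular at the horizon. As in \cite{MMTT}, \cite{Toh}, we subtract smooth functions of $r$ from them to obtain coordinates $\tv$, $\tphi$ which equal $t$, $\phi$ for $r\ge 3M$, and for which the surfaces $\tv=const$ are space-like. We work in the region
\[
\M=\{\tv\ge0,\ r> r_+\},
\]
where solutions are determined by their data on $\Sigma=\M\cap\{\tv=0\}$.

We study the equation
\begin{equation}\label{nlw}
\BK u=G(|u|)u,\qquad u:\M\to\C .
\end{equation}
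The function $G$ is always continuous and nondecreasing, with $G(0)=0$. The potential energy $F(|u|)$, where $F(s)=2\int_0^sG(s')s'ds'$, is then nonnegative and convex. The energy on a $\tv$ slice is
\[
E[u](\tv)=\int_{r>r_+}\left(|\partial_\tv u|^2+|\partial_ru|^2+r^{-2}|\nabla_{\S^2}u|^2+F(|u|)\right)r^2\,dr\,dS ,
\]
with $dS$ the area element of $\S^2$. By a solution we mean one which is continuous in time in the energy space. If the nonlinearity grows faster than cubically we also require that $u\in L^5_{\tv,loc}L^{10}_x$. For the nonlinearities in Theorems \ref{power} and \ref{critical} below, solutions in this class are unique by the standard local theory.

In Minkowski space all finite energy solutions of the defocusing quintic equation are global and scatter, see \cite{SS}, \cite{BG}. This was extended to small asymptotically flat perturbations in \cite{LT}. For $G(s)=s^{p-1}$ the Morawetz estimate holds for all $p>1$; see \cite{Yang} for its consequences. On the Schwarzschild space-time the energy associated to $\partial_t$ is nonnegative and nonincreasing, and decay for large data was proved in \cite{BS} and \cite{MWY}. In particular \cite{MWY} establishes local energy decay, with a bound linear in $E[u](0)$, for $p_*<p<5$, where $p_*\approx1.52$, and asks whether it holds for all $p>1$.

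On Kerr, large solutions of the cubic equation exist globally \cite{Nic}, but the conserved energy is not positive in the ergoregion. The linear arguments which overcome this rely on frequency localization or on second order symmetries, and neither is compatible with a large nonlinear term. It is also known that the linear theory is fragile. Shlapentokh-Rothman \cite{SR} proved that adding a mass term can produce exponentially growing modes. Moschidis \cite{Mos} obtained growing modes, as well as outgoing real modes, by adding a compactly supported nonnegative potential. In \eqref{nlw} the linear part is $\BK$ itself, so any such potential must be created and maintained by the solution.

Our main theorem is the following.

\begin{theorem}\label{power}
Let $0<|a|<M$. There is $p_0\in(1,2)$ with the following property. Let $G(s)=s^{p-1}$ with $1<p<p_0$, and let $0<\gamma<p-1$. Then for each $T\ge1$ the equation \eqref{nlw} has a solution with smooth data of bounded support on $\Sigma$ so that
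\[
E[u](0)\le CT^{1-\gamma},\qquad E[u](T)\ge cT,\qquad \int_0^T\!\!\int_{r_+<r<3M}|u|^2\,dr\,dS\,d\tv\ge cT .
\]
The constants $c,C>0$ do not depend on $T$.
\end{theorem}

Thus neither the energy nor the integrated local energy is bounded by a multiple of $E[u](0)$, however slowly the black hole rotates. If the nonlinearity is of short range at small amplitudes, we obtain a single solution which grows forever.

\begin{theorem}\label{critical}
Let $0<|a|<M$ and $3\le p\le5$. There is a nondecreasing function $G$, smooth on $(0,\infty)$ and equal to $s^{p-1}$ outside a compact subset of $(0,\infty)$, with
\[
0\le G(s)-s^{p-1}\le 5\Omega^2,
\]
for which \eqref{nlw} has a global finite energy solution satisfying
\[
c\,\tv\le E[u](\tv)\le C(1+\tv),\qquad \tv\ge0 .
\]
On each bounded range of $r$ this solution is eventually time periodic and nonzero.
\end{theorem}

For $p=5$ and $|a|\ll M$ the small data argument of \cite{Toh} applies to this nonlinearity, since it is smooth and has the same bounds as $|u|^4u$, up to constants. For such equations the smallness assumption therefore cannot be removed, although $G$ differs from $s^4$ only by $O(a^2)$.

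We point out what is not proved here. The solutions are complex valued. The exponent $p_0$ is close to $1$ and is not computed. Theorem \ref{power} gives a family of solutions, rather than one solution with unbounded energy. Finally, we do not decide whether the energy stays bounded for the unmodified quintic equation.

Both theorems follow from the existence of a radiating periodic solution. Let $\mu\in(\Omega,2\Omega]$ be the mass defined in Lemma \ref{cloud} below, and let $d=(\mu^2-\Omega^2)/5$. Let $s_1<s_2$ be the first points where $G$ takes the values $\Omega^2+2d$ and $\Omega^2+3d$. Given $\eta,\delta\in(0,1)$ we consider two conditions on $G$:

\medskip
(G1) There are $0<A_-<A_+$ so that
\[
\mu^2-2\eta\le G\le\mu^2-\eta\ \text{ on }[\delta A_-,2A_-],\qquad
\mu^2+\eta\le G\le\mu^2+2\eta\ \text{ on }[\delta A_+,2A_+].
\]

(G2) For some $p>1$ the function $s^{1-p}G(s)$ is nondecreasing on $(0,s_2]$.

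\begin{theorem}\label{periodic}
Let $0<a<M$. There are $\eta,\delta>0$, depending only on $M$ and $a$, so that if $G$ satisfies (G1) and (G2) then \eqref{nlw} has a bounded solution
\[
U=e^{-i\omega\tv+i\tphi}\,U_0(r,\theta),\qquad 0<\omega<\Omega ,
\]
with locally finite energy up to the horizon. It is outgoing in the sense of \eqref{rad}, and its energy flux through the spheres $r=const\ge 3M$ is a positive constant.
\end{theorem}

Condition (G1) says that $G$ varies slowly as it crosses the value $\mu^2$. The solution then sees its own potential as a mass over a long range of amplitudes, and is close to a Klein-Gordon bound state rotating with the horizon. These states were found in \cite{Hod} and \cite{SR}; nonlinear versions for massive fields appear in \cite{HRR} and \cite{CS}. Our field is massless, so far away the potential disappears and the wave leaks out. The loss is balanced by superradiant emission from the horizon. Balances of this kind are discussed heuristically for orbiting particles in \cite{PT} and for massive fields in \cite{Gru}.

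The equation is not a perturbation of the Klein-Gordon equation in the region where the leak occurs. We control that region by the maximum principle, which suffices for a degree argument on bounded domains. This is done in Section 2. In Section 3 we let the domain grow and prove that the flux does not vanish in the limit. Theorems \ref{power} and \ref{critical} are deduced in Section 4.

\newsection{The periodic solution in a bounded region}

In this section and the next, all functions are equivariant, i.e. of the form $e^{i\phi}w_0(r,\theta)$. For $\omega$ real and close to $\Omega$ we set
\[
P=\omega\sigma^2-a,\qquad \beta=P(r_+)=(\omega-\Omega)(r_+^2+a^2).
\]
Fix a smooth cutoff $\zeta(r)$ which equals $1$ near $r_+$ and is supported in $r<3M$. We look for a solution of the form
\begin{equation}\label{ansatz}
U=e^{-i\omega t-iS(r)}w,\qquad S'=\beta\zeta/\Delta,\quad S=0\ \text{ for } r\ge 3M .
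\end{equation}
The function $(P-\beta\zeta)/\Delta$ is smooth up to $r_+$. Hence $U=e^{-i\omega\tv+i\tphi}e^{ib(r)}w_0$ with $b$ real and smooth up to the horizon. By \eqref{box}, $U$ solves \eqref{nlw} if and only if
\begin{equation}\label{ell}
L_\omega w=\rho^2G(|w|)w,
\end{equation}
where
\[
L_\omega=\cL-2i\beta\zeta\partial_r-i\beta\zeta'+W_\omega,\qquad \cL=\partial_r\Delta\partial_r+\Delta_{\S^2},
\]
and the real potential
\[
W_\omega=\frac{P^2-\beta^2\zeta^2}{\Delta}+2a\omega-a^2\omega^2\sin^2\theta
\]
is smooth up to $r_+$.

To deal with the degeneracy at the horizon we write $r=r_++|\xi|^2$ with $\xi\in\R^2$. We regard $w$ as a function, radial in $\xi$, on
\[
Y=\R^2\times\S^2\qquad\text{or on}\qquad Y_R=Y\cap\{r\le R\}.
\]
The measure $dr\,dS$ is a constant multiple of $d\xi\,dS$, and we denote its inner product by $\langle\cdot,\cdot\rangle$. The operator
\[
\cL=\tfrac14\operatorname{div}_\xi\big((r-r_-)\nabla_\xi\big)+\Delta_{\S^2}
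\]
is smooth and elliptic on $Y$. For radial functions $|\partial_rw|\le|\nabla_\xi^2w|$, so $\beta\zeta\partial_r$ is small as an operator from $W^{2,5}(Y_{3M})$ to $L^5$. We can absorb it in the interior estimate for $\cL$ on $Y_{3M}$. It follows that for $|\omega-\Omega|$ small and all $R\ge3M$,
\begin{equation}\label{loc}
\|w\|_{W^{2,5}(Y_R)}\le C_R\left(\|(\cL-2i\beta\zeta\partial_r)w\|_{L^5(Y_{R+1})}+\|w\|_{L^2(Y_{R+1})}\right).
\end{equation}
The space $W^{2,5}(Y_R)$ embeds compactly in $C^1(Y_R)$. Its elements have $\partial_rw\in L^5$, so the corresponding $U$ has locally finite energy up to the horizon.

Suppose that $L_\omega w=\rho^2Vw$ with $V$ real. Multiplying by $\bar w$, integrating and taking the imaginary part, we find that for $r\ge 3M$
\begin{equation}\label{flux}
\Phi:=\Delta\,\Im\int_{\S^2}w_r\bar w\,dS=-\beta\int_{\S^2}|w(r_+)|^2dS .
\end{equation}
The outward energy flux of $U$ is $\omega\Phi$, see \eqref{cons} below.

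When $\omega=\Omega$ we have $\beta=0$, and $L_\Omega$ is real and symmetric. The next lemma gives the bound state from which we start. It is essentially contained in \cite{SR}, but we include a proof.

\begin{lemma}\label{cloud}
There are $\mu\in(\Omega,2\Omega]$ and an exponentially decaying solution $\psi=e^{i\phi}\psi_1(r)\psi_2(\theta)$ of $L_\Omega\psi=\mu^2\rho^2\psi$ with $\max|\psi|=1$ and the following properties.

a) $\psi_1>0$ on $[r_+,\infty)$, $\psi_2>0$ on $(0,\pi)$, and $b_R:=\psi_1'(R)/\psi_1(R)<0$ for large $R$.

b) Every exponentially decaying solution of $L_\Omega w=\mu^2\rho^2w$ on $Y$ is a multiple of $\psi$. So is every solution on $Y_R$ with $w_r=b_Rw$ at $r=R$.
\end{lemma}

\begin{proof}
Let $\mu^2$ be the supremum of $\langle L_\Omega w,w\rangle/\|\rho w\|_{L^2}^2$ over smooth compactly supported equivariant $w$. For $\omega=\Omega$ we have
\[
\frac{P^2}\Delta=\Omega^2\frac{(r-r_+)(r+r_+)^2}{r-r_-}\le4\Omega^2r^2,\qquad 2a\Omega\le1 .
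\]
Also $-\Delta_{\S^2}\ge2$ on equivariant functions. Hence $\mu\le2\Omega$. For large $r$,
\[
W_\Omega-\Omega^2\rho^2=2M\Omega^2r+O(1).
\]
If $w=\chi(r/N)\sin\theta\,e^{i\phi}$ with $0\ne\chi\in C_0^\infty(1,2)$, this gives
\[
\langle(L_\Omega-\Omega^2\rho^2)w,w\rangle=cN^2+O(N),\qquad c>0 .
\]
Hence $\mu>\Omega$. Since $\rho^{-2}W_\Omega\to\Omega^2$ at infinity, $\mu^2$ lies above the essential spectrum of $\rho^{-2}L_\Omega$ and is an eigenvalue.

Replacing $w_0$ by $|w_0|$ does not decrease the quotient. We apply the strong maximum principle on $Y$ with the poles removed, where $r=r_+$ consists of interior points. It shows that the eigenvalue is simple and that its eigenfunction has $w_0>0$ there.

The operator $L_\Omega-\mu^2\rho^2$ is the sum of a radial and an angular operator, so by simplicity the eigenfunction is a product. Its radial factor is square integrable and satisfies $(\Delta\psi_1')'\ge cr^2\psi_1$ for large $r$. It is therefore eventually decreasing, and decays exponentially. On $Y_R$ the function $\psi$ is an eigenfunction of the self-adjoint Robin problem with $\psi_1\psi_2>0$. It must be the ground state, which is again simple.
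\end{proof}

We normalize solutions using the functional
\[
\ell(w)=\langle w,\psi\rangle_{Y_{3M}}/\langle\psi,\psi\rangle_{Y_{3M}} .
\]
From now on $\eta$ is small enough that \eqref{loc} holds for $|\omega-\Omega|\le\eta$, and that
\[
\eta\le\min\{d/2,\ \Omega/2,\ \Omega^2/3\},\qquad (\Omega+\eta)^2\le\Omega^2+d/2 .
\]
We set $\kappa=\sqrt d$. We also fix $R_0\ge3M$, independent of $\eta$, so that
\begin{equation}\label{R0}
W_\omega\le(\Omega^2+d)\rho^2\qquad\text{for } r\ge R_0,\quad |\omega-\Omega|\le\eta .
\end{equation}
The goal of this section is to prove

\begin{proposition}\label{bounded}
There are $\eta$, $\delta$ and $R_*$, depending only on $M$ and $a$, with the following property. If $G$ satisfies (G1) and $R\ge R_*$, then for some $\omega$ with $|\omega-\Omega|\le\eta$ the equation \eqref{ell} has a solution $w\in W^{2,5}(Y_R)$ with
\begin{equation}\label{robin}
\partial_{r^*}(\sigma w)=i\omega\sigma w\qquad\text{at } r=R .
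\end{equation}
It satisfies $A_-\le\ell(w)\le A_+$, $|w|\le2A_+$ and
\begin{equation}\label{tail}
|w|^2\le s_1^2+8A_+^2e^{-\kappa(r-R_0)},\qquad R_0\le r\le R .
\end{equation}
\end{proposition}

We factor out the amplitude and deform the problem to a linear one. For $\lambda\in[-1,1]$ let $A=A(\lambda)$ be the affine function with $A(\pm1)=A_\pm$. For $\tau\in[0,1]$ consider the following system for $(w,\omega,\lambda)$:
\begin{equation}\label{hom}
\left\{
\begin{array}{ll}
L_\omega w=\rho^2Vw,\quad V=(1-\tau)(\mu^2+\eta\lambda)+\tau G(A|w|) & \text{in } Y_R,\\[4pt]
w_r=\big((1-\tau)b_R+\tau(i\omega\sigma^2\Delta^{-1}-r\sigma^{-2})\big)w & \text{at } r=R,\\[4pt]
\ell(w)=1 .
\end{array}\right.
\end{equation}
When $\tau=1$ the function $Aw$ solves \eqref{ell} and \eqref{robin}. We call a solution of \eqref{hom} admissible if $|w|\le2$, $|\omega-\Omega|\le\eta$ and $|\lambda|\le1$. By (G1), admissible solutions satisfy
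\begin{equation}\label{Vbd}
\begin{array}{ll}
0\le V\le\mu^2+2\eta, & V\ge\mu^2-2\eta\ \text{ where }|w|\ge\delta,\\[3pt]
V\le\mu^2-\eta\ \text{ if }\lambda=-1,\qquad & V\ge\mu^2+\eta\ \text{ where }|w|\ge\delta,\ \text{ if }\lambda=1 .
\end{array}
\end{equation}
Moreover $V\ge\Omega^2+2d$ where $A|w|\ge s_1$, and $s_1<\delta A_-$.

The first lemma controls the far region uniformly in $R$.

\begin{lemma}\label{barrier}
If $R>R_0$ and $b_R<0$, every admissible solution satisfies
\[
|w|^2\le(s_1/A)^2+8e^{-\kappa(r-R_0)}\le\delta^2+8e^{-\kappa(r-R_0)},\qquad R_0\le r\le R .
\]
\end{lemma}

\begin{proof}
Let
\[
B(r)=(s_1/A)^2+4\,\frac{\cosh\kappa(R-r)}{\cosh\kappa(R-R_0)},\qquad Z=|w|^2-B .
\]
Since $B'\le0$ and $\Delta\le\rho^2$ we have $\cL B\le d\rho^2B$. On the set where $Z>0$ we have $V\ge\Omega^2+2d$. There \eqref{R0} gives
\[
\cL|w|^2\ge2(\rho^2V-W_\omega)|w|^2\ge2d\rho^2|w|^2 ,
\]
and so $\cL Z\ge d\rho^2Z$. At $r=R_0$ we have $Z\le0$. At $r=R$ we have $Z_r\le0$, because $B'(R)=0$ and the Robin coefficient has negative real part. Multiplying by $Z_+$ and integrating by parts shows that $Z_+=0$.
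\end{proof}

Next we show that admissible solutions stay away from the boundary of the admissible set. Fix $c_0\in(0,1/2)$ so that
\begin{equation}\label{c0}
c_0<\max_{r=r_+}|\psi|,\qquad 4c_0\int_Y\rho^2|\psi|\le\int_Y\rho^2|\psi|^2 .
\end{equation}

\begin{lemma}\label{apriori}
There are $\eta$, $\delta$ and $R_*$ so that, for any $G$ satisfying (G1), any $R\ge R_*$ and any $\tau\in[0,1]$, every admissible solution satisfies
\[
|w-\psi|\le c_0,\qquad|\omega-\Omega|<\eta,\qquad|\lambda|<1 .
\]
Here $\eta$ can be taken as small as we like.
\end{lemma}

\begin{proof}
We first choose $\eta$. Consider solutions $w\in W^{2,5}_{loc}(Y)$ of $L_\omega w=\rho^2Vw$ on all of $Y$, with $V$ real and
\begin{equation}\label{limit}
\begin{gathered}
|\omega-\Omega|\le\eta,\qquad|V-\mu^2|\le2\eta,\qquad\ell(w)=1,\\
|w|\le2,\qquad|w|^2\le8e^{-\kappa(r-R_0)}\ \text{ for } r\ge R_0 .
\end{gathered}
\end{equation}
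By \eqref{loc}, any sequence of such solutions with $\eta\to0$ has a uniformly convergent subsequence. By Lemma \ref{cloud}(b) the limit is $\psi$. We fix $\eta$ so small that \eqref{limit} implies $|w-\psi|\le c_0/2$.

This has two consequences. First, $w$ decays exponentially, and by the equation so does the $L^2$ norm of its gradient on unit shells. Thus $\Phi=0$. By \eqref{c0}, $w$ does not vanish identically at $r_+$, so \eqref{flux} gives $\omega=\Omega$.

Second, pairing the equation with $\psi$ now gives
\[
\langle(V-\mu^2)\rho^2w,\psi\rangle=0 .
\]
If $\pm(V-\mu^2)\ge\eta$ everywhere, then the real part of $\pm\langle(V-\mu^2)\rho^2w,\psi\rangle$ is at least
\[
\eta\int_Y\rho^2|\psi|^2-\eta c_0\int_Y\rho^2|\psi|>0 .
\]
Hence neither of these two inequalities can hold everywhere.

Suppose now that the lemma fails for this $\eta$. Then there are $\delta_n\to0$, $R_n\to\infty$, functions $G_n$ and admissible solutions $(w_n,\omega_n,\lambda_n)$ which violate the conclusion. On a subsequence $\omega_n\to\omega$, $w_n\to w$ locally uniformly and weakly in $W^{2,5}_{loc}$, and $V_n\to V$ weakly-$*$ in $L^\infty_{loc}$. By Lemma \ref{barrier}, $w$ obeys the pointwise bounds in \eqref{limit} and $\sup_{Y_{R_n}}|w_n-w|\to0$.

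At each point where $w\neq0$ we have $|w_n|\ge\delta_n$ for large $n$. The bounds \eqref{Vbd} therefore pass to $V$ almost everywhere on $\{w\ne0\}$. On $\{w=0\}$ we may redefine $V$ freely. Thus \eqref{limit} holds, and for large $n$ we get $|w_n-\psi|\le c_0$ and $|\omega_n-\Omega|<\eta$. The only remaining possibility is that $\lambda_n=1$, or $\lambda_n=-1$, along a subsequence. In that case we can arrange that $V-\mu^2\ge\eta$, respectively $V-\mu^2\le-\eta$, everywhere. This was excluded above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $K_\omega(f,g)\in W^{2,5}(Y_R)$ denote the solution of
\[
(\cL-2i\beta\zeta\partial_r-1)w=f,\qquad w_r|_{r=R}=g,
\]
for $f\in L^5$ and $g\in W^{4/5,5}$. For $\beta=0$ this is a uniquely solvable Neumann problem. If in addition $g=0$ and $f$ is supported in $Y_{3M}$, then $\|w\|_{L^2}\le\|f\|_{L^2}$. By \eqref{loc} this gives $\|\zeta w_r\|_{L^5}\le C\|f\|_{L^5}$, with $C$ independent of $R\ge 3M+1$. A Neumann series then defines $K_\omega$, smoothly in $\omega$, for $|\omega-\Omega|\le\eta$, where $\eta$ is small and independent of $R$. We take such an $\eta$ in Lemma \ref{apriori}.

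Let $X$ be the space of equivariant radial functions in $W^{1,5}(Y_R)$; it embeds in $C(Y_R)$. Denote the Robin coefficient in \eqref{hom} by $b_{\tau,\omega}$. The solutions of \eqref{hom} are the zeros of
\[
\mathcal F_\tau(w,\omega,\lambda)=\Big(w-K_\omega\big((\rho^2V-W_\omega+i\beta\zeta'-1)w,\ b_{\tau,\omega}w|_{r=R}\big),\ \ell(w)-1\Big).
\]
After identifying $\R^2$ with $\C$, this is a homotopy of compact perturbations of the identity on the real Banach space $X\times\C$. By the boundedness of $K_\omega$ and interpolation, admissible solutions satisfy $\|w\|_X<N$ for some $N=N(R)$. By Lemma \ref{apriori}, $\mathcal F_\tau$ has no zeros on the boundary of the bounded open set
\[
\mathcal O=\{\|w\|_{L^\infty}<2,\ \|w\|_X<N,\ |\omega-\Omega|<\eta,\ |\lambda|<1\}.
\]
So its Leray-Schauder degree on $\mathcal O$ does not depend on $\tau$.

We compute the degree at $\tau=0$. Let $(w,\omega,\lambda)\in\mathcal O$ be a zero. The Robin coefficient is real, so $\Phi=0$. Since $|w-\psi|\le c_0$, \eqref{flux} gives $\omega=\Omega$. Pairing the equation with $\psi$ gives $\lambda\langle\rho^2w,\psi\rangle_{Y_R}=0$. For $R_*$ large the inner product is nonzero by \eqref{c0}. Hence $\lambda=0$, and $w=\psi$ by Lemma \ref{cloud}(b). Thus $(\psi,\Omega,0)$ is the only zero.

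The map $\mathcal F_0$ is smooth. An element $(\dot w,\dot\omega,\dot\lambda)$ of the kernel of its derivative at this zero satisfies
\[
(L_\Omega-\mu^2\rho^2)\dot w+\dot\omega\,(\partial_\omega L_\omega)|_{\omega=\Omega}\,\psi-\eta\dot\lambda\rho^2\psi=0,\qquad
(\dot w_r-b_R\dot w)|_{r=R}=0,\qquad\ell(\dot w)=0 .
\]
We pair with $\psi$, which removes the first term. As in \eqref{flux}, the imaginary part of the resulting identity is
\[
\dot\omega\,(r_+^2+a^2)\int_{\S^2}|\psi(r_+)|^2dS=0 ,
\]
so $\dot\omega=0$. The real part then gives $\dot\lambda=0$, and Lemma \ref{cloud}(b) gives $\dot w=0$. The zero is nondegenerate, and the degree is $\pm1$.

It follows that $\mathcal F_1$ has a zero in $\mathcal O$. Then $Aw$ is the required solution, and \eqref{tail} follows from Lemma \ref{barrier}.
\end{proof}

\newsection{The estimates near infinity}

We now let $R\to\infty$. In this section $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\S^2)$, and
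\[
x=r^*=r+2M\ln r+O(1),\qquad y=\sigma w,\qquad z=y_x-i\omega y .
\]
For $r\ge3M$, multiplying \eqref{ell} by $\Delta\sigma^{-3}$ gives
\begin{equation}\label{RW}
y_{xx}+\omega^2y-h\Lambda y+qy=h\rho^2G(|w|)y ,
\end{equation}
where
\[
h=\frac\Delta{\sigma^4},\qquad\Lambda=-\Delta_{\S^2}+a^2\omega^2\sin^2\theta,\qquad
q=\frac{a^2-4aM\omega r}{\sigma^4}-\frac{\sigma_{xx}}\sigma=O(r^{-3}).
\]
With $k=h\rho^2\sigma^2\approx r^2$ we define
\[
\Theta=(\Lambda y,y),\qquad\Pi=\int_{\S^2}kF(|w|)\,dS,\qquad\mathcal N=\int_{\S^2}kG(|w|)|w|^2dS,
\]
and
\[
\cD=\|z\|^2+h\Theta+\Pi,\qquad J=\|z\|^2-h\Theta-\Pi .
\]
By equivariance $\Theta\ge2\|y\|^2$. We also have
\begin{equation}\label{asym}
\frac{h_x}h=-\frac2r+O(r^{-2}),\qquad\frac{k_x}k=\frac2r+O(r^{-2}),\qquad\frac{\sigma_x}\sigma=\frac1r+O(r^{-2}).
\end{equation}
The flux is $\Phi=\Im(y_x,y)=\omega\|y\|^2+\Im(z,y)$. Whenever $\Phi\ge0$ this implies
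\begin{equation}\label{ybd}
\|y\|^2\lesssim\Phi+\|z\|^2 .
\end{equation}

Theorem \ref{periodic} is a consequence of the following more precise statement. Indeed, $\Phi>0$ and \eqref{flux} imply that $\beta<0$, that is $\omega<\Omega$.

\begin{proposition}\label{global}
Let $\eta,\delta$ be as in Proposition \ref{bounded}, and let $G$ satisfy (G1) and (G2). Then for some $\omega$ with $|\omega-\Omega|\le\eta$ the equation \eqref{ell} has a solution $w\in W^{2,5}_{loc}(Y)$ with $|w|\le2A_+$, $\ell(w)\neq0$ and $\Phi>0$. For each $0<\gamma<\min\{2,p-1\}$ it satisfies
\begin{equation}\label{rad}
\Phi+\int_{R_1}^\infty r^{\gamma-1}\cD\,dr\le CA_+^2 ,
\end{equation}
where $R_1$ and $C$ depend only on $M$, $a$, $p$, $\gamma$ and the ratio $(s_2^2-s_1^2)/A_+^2$.
\end{proposition}

\begin{proof}
We begin with the solution on $Y_R$ given by Proposition \ref{bounded}. We use the multiplier $r^\gamma\bar z$, the fixed frequency form of the one in \cite{DR2} and \cite{Yang}.

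By \eqref{tail} we can choose $R_1$ so that $|w|\le s_2$ for $r\ge R_1$. For $s\le s_2$ condition (G2) gives $F(s)\le\frac2{p+1}G(s)s^2$. Therefore
\begin{equation}\label{super}
\mathcal N\ge\tfrac{p+1}2\,\Pi,\qquad r\ge R_1 .
\end{equation}
We have $z_x+i\omega z=y_{xx}+\omega^2y$ and
\begin{equation}\label{chain}
h\rho^2G(|w|)\,\partial_x|y|^2=k\,\partial_xF(|w|)+2\frac{\sigma_x}\sigma kG(|w|)|w|^2 .
\end{equation}
Pairing \eqref{RW} with $2z$ and taking the real part, we obtain
\[
J_x=-h_x\Theta+2\frac{\sigma_x}\sigma\mathcal N-\int_{\S^2}k_xF\,dS-2q\Re(y,z).
\]
Together with \eqref{asym} and $r^{-2}\|y\|^2\lesssim h\Theta$ this gives
\[
(r^\gamma J)_x=r^{\gamma-1}\Big(\gamma\|z\|^2+(2-\gamma)h\Theta+2\mathcal N-(2+\gamma)\Pi
+O(r^{-1})\big(\|z\|^2+h\Theta+\mathcal N\big)\Big).
\]
By \eqref{super}, $2\mathcal N-(2+\gamma)\Pi\ge\frac{2(p-1-\gamma)}{p+1}\mathcal N$. After increasing $R_1$ we conclude that
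\[
(r^\gamma J)_x\ge c\,r^{\gamma-1}\cD,\qquad R_1\le r\le R .
\]
At $r=R$ we have $z=0$ by \eqref{robin}. Thus $J(R)\le0$ and $\Phi=\omega\|y(R)\|^2\ge0$. It follows that for large $R$
\begin{equation}\label{Jneg}
J\le0\ \text{ on }[R_1,R],\qquad\int_{R_1}^Rr^{\gamma-1}\cD\,dr\lesssim R_1^\gamma|J(R_1)|\lesssim A_+^2 .
\end{equation}
In the last step we used \eqref{loc} and the bound $G\le\mu^2+2\eta$ on $[0,2A_+]$. The same bounds give $\Phi\lesssim A_+^2$.

By \eqref{loc} there is a sequence $R\to\infty$ along which $\omega$ converges and $w$ converges in $C^1_{loc}(Y)$. The limit solves \eqref{ell} and has $\ell(w)\ge A_-$ and $\Phi\ge0$. It satisfies \eqref{rad} for every $\gamma$ in the stated range, and it satisfies \eqref{super} and $J\le0$ for $r\ge R_1$.

It remains to show that $\Phi\ne0$. We adapt Kato's argument \cite{Kato}; see also \cite[Section XIII.13]{RS}. The potential $G(|w|)$ may be of long range, but it enters with a favorable sign. Suppose that $\Phi=0$. For a large integer $j$ the function $y_j=x^jy$ solves
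\[
\partial_x^2y_j-\frac{2j}x\partial_xy_j+\Big(\omega^2+\frac{j(j+1)}{x^2}\Big)y_j-h\Lambda y_j+qy_j=h\rho^2G(|w|)y_j .
\]
Define
\[
I_j=\|\partial_xy_j\|^2+\Big(\omega^2+\frac{j(j+1)}{x^2}-\frac1x\Big)\|y_j\|^2-x^{2j}(h\Theta+\Pi).
\]
Using \eqref{chain} we compute
\[
\begin{split}
(x^2I_j)_x={}&(4j+2)x\|\partial_xy_j\|^2+(2\omega^2x-1)\|y_j\|^2-2(x+x^2q)\Re(y_j,\partial_xy_j)\\
&-(x^2h)_x\,x^{2j}\Theta
+x^{2j+2}\Big(2\frac{\sigma_x}\sigma\mathcal N-\int_{\S^2}k_xF\,dS+\frac2x\big(j\mathcal N-(j+1)\Pi\big)\Big).
\end{split}
\]
The first line is nonnegative if $x$ is large and $j\ge\omega^{-2}$, by Cauchy-Schwarz. Since $x-r\to+\infty$, \eqref{asym} shows that $(x^2h)_x\le0$ for large $x$. The last bracket is nonnegative if $x$ is large and $j\ge2/(p-1)$, by \eqref{asym} and \eqref{super}. Hence there are $x_0$ and $j_0$ so that $x^2I_j$ is nondecreasing on $[x_0,\infty)$ for all $j\ge j_0$.

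Since $\Phi=0$ we have $\|z\|^2=\|y_x\|^2+\omega^2\|y\|^2$, and so
\begin{equation}\label{Ij}
x^{-2j}I_j=J+\frac jx\,\partial_x\|y\|^2+\Big(\frac{j(2j+1)}{x^2}-\frac1x\Big)\|y\|^2 .
\end{equation}
Suppose that $y(x_1)\ne0$ for some $x_1\ge x_0$. By \eqref{Ij} we can fix $j\ge j_0$ with $I_j(x_1)>0$. Then $I_j>0$ for all $x\ge x_1$. As $J\le0$, \eqref{Ij} forces $\partial_x\|y\|^2>0$ for all large $x$, so $\|y\|$ is eventually bounded from below. This contradicts \eqref{ybd} and \eqref{rad}.

Thus $w$ vanishes for large $r$. It solves an elliptic equation with smooth principal part and locally bounded lower order coefficients in $r>r_+$, so $w=0$ by unique continuation. This contradicts $\ell(w)\neq0$.
\end{proof}

\newsection{The finite energy solutions}

Let $U$ be given by \eqref{ansatz} and Proposition \ref{global}. Its energy on a $\tv$ slice is infinite, but \eqref{rad} shows that its energy on a hyperboloid is much smaller. We will keep $U$ to the future of a hyperboloid and solve backwards in time from there.

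We take $\gamma\le1$ in \eqref{rad}, and increase $R_1$ by an amount depending only on $M$ and $a$. For $r\ge R_1$ the energy density associated to $\partial_t$, with respect to $dr\,dS$, is
\[
e[u]=\frac12\Big(\big(\tfrac{\sigma^4}\Delta-a^2\sin^2\theta\big)|u_t|^2+\Delta|u_r|^2+|\nabla_{\S^2}u|^2-\tfrac{a^2}\Delta|u_\phi|^2+\rho^2F(|u|)\Big).
\]
It is comparable to the density in $E[u]$. If a finite energy solution $u$ equals $U$ near $r=R_1$, the energy identity reads
\begin{equation}\label{cons}
\frac d{dt}\int_{r>R_1}e[u]\,dr\,dS=-\Delta\,\Re\int_{\S^2}U_r\bar U_t\,dS\,\Big|_{r=R_1}=\omega\Phi .
\end{equation}

Let
\[
H(r)=\int_{R_1}^r\frac{s^2}{\Delta(s)}\,ds\quad\text{for } r\ge R_1,\qquad H(r)=0\quad\text{for } r\le R_1,
\]
and define $r_t\ge R_1$ by $H(r_t)=t$. The surface $t=H(r)$, $r\ge R_1$, is space-like. Indeed, by \eqref{box} the squared length of its conormal is
\[
\rho^{-2}\Big(a^2\sin^2\theta-\frac{\sigma^4-r^4}\Delta\Big)<0 .
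\]
Since $\Phi=\Im(y_x,y)$, we have
\[
\int_{\S^2}\Big(\frac{\sigma^4}\Delta|U_t|^2+\Delta|U_r|^2\Big)dS-2\omega\Phi\frac{\sigma^2}\Delta
=\frac{\sigma^2}\Delta\Big\|z-\frac{\sigma_x}\sigma y\Big\|^2 .
\]
The other terms in $e[U]$ are bounded by $\cD$ after integration over $\S^2$. Hence
\begin{equation}\label{lag}
\Big|\int_{\S^2}e[U]\,dS-\omega\Phi H'(r)\Big|\lesssim\cD+\Phi r^{-2},\qquad r\ge R_1 .
\end{equation}

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. On $\M$ we set
\[
\tU=\chi(\tv-H(r))\,U,\qquad D=\{0<\tv<H(r)\},\qquad f(u)=G(|u|)u .
\]
Let $g'$ be a stationary metric on $\R\times\R^3$ which equals the Kerr metric for $r\ge R_1/2$ and is uniformly close to the Minkowski metric, with all derivatives. We obtain it by cutting off their difference. For $T\ge1$ we solve, backwards on $[0,T]$,
\begin{equation}\label{back}
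\Box_{g'}v=1_D\big(f(\tU+v)-\BK\tU\big),\qquad v(T)=\partial_tv(T)=0 .
\end{equation}
The function $t-H(r)$ increases along future directed causal curves. By finite speed of propagation, $v$ is therefore supported in a bounded subset of $\overline D$. It follows that
\[
u=\tU+v
\]
solves \eqref{nlw} on the interval of existence, and equals $U$ outside $\overline D$.

\begin{lemma}\label{backbd}
Let $\mathcal B(T)=\Phi+\int_{R_1}^{r_{T+1}}\cD\,dr$. If $v$ exists on $[t,T]\subset[0,T]$, then
\[
\|\nabla_{t,x}v(t)\|_{L^2}^2+\int_{r>r_t}e[u](t)\,dr\,dS\lesssim\mathcal B(T),
\]
with a constant depending only on $M$ and $a$.
\end{lemma}

\begin{proof}
At time $t$, the part of $\tU$ in $r>r_t$ is supported in the shell $r_t\le r\le r_{t+1}$, whose width is at most $1$. By \eqref{ybd} and $F(\chi|U|)\le F(|U|)$,
\begin{equation}\label{shell}
\|\tU(t)\|_{L^2(r>r_t)}^2+\int_{r>r_t}e[\tU](t)\,dr\,dS\lesssim\Phi+\int_{r_t}^{r_{t+1}}\cD\,dr\le\mathcal B(T).
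\end{equation}
We integrate \eqref{cons} from $t$ to $T$. Since $u=U$ for $r\le r_t$ and $T-t=H(r_T)-H(r_t)$, this gives
\[
\int_{r>r_t}e[u](t)\,dr\,dS=\int_{r>r_T}e[\tU](T)\,dr\,dS+\int_{r_t}^{r_T}\Big(\int_{\S^2}e[U]\,dS-\omega\Phi H'\Big)dr .
\]
The right side is $O(\mathcal B(T))$ by \eqref{shell} and \eqref{lag}. The bound for $v=u-\tU$ follows by using \eqref{shell} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
The function $G(s)=s^{p-1}$ satisfies (G2). Define $A_\pm$ by
\[
(2A_-)^{p-1}=\mu^2-\eta,\qquad(\delta A_+)^{p-1}=\mu^2+\eta .
\]
Then (G1) holds as soon as $(2/\delta)^{p-1}$ is close enough to $1$. Since $\eta$ and $\delta$ depend only on $M$ and $a$, this determines $p_0\in(1,2)$.

For $p<2$ the map $f$ is Lipschitz from bounded sets of $H^1$ to $L^2$. So \eqref{back} is locally well-posed in $H^1\times L^2$, and by Lemma \ref{backbd} its solution exists on all of $[0,T]$. By \eqref{rad} we have $\mathcal B(T)\lesssim T^{1-\gamma}$. The energy of $U$ in $r\le R_1$ is a finite constant, so
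\[
E[u](0)\lesssim T^{1-\gamma}.
\]
On the other hand, \eqref{cons} gives $E[u](T)\gtrsim\omega\Phi T$. In $r\le3M$ we have $u=U$, and $|U|$ is independent of time and is not identically zero there, since $\ell(w)\ne0$. This gives the third inequality.

The data of $u$ lie in $H^1\times L^2$ and have bounded support. By the energy estimate for a timelike vector field, solutions in $\M$ depend continuously on such data for $0\le\tv\le T$. We can thus replace the data by smooth ones, at the cost of changing $c$ and $C$ by a factor of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Fix a nondecreasing function $G_0$, smooth on $(0,\infty)$, which satisfies (G1) and equals $s^{p-1}$ until it reaches the value $\Omega^2+3d$. Let $s_1,s_2,A_\pm$ be its parameters. For a small $\alpha>0$ we define a nondecreasing $G$, smooth on $(0,\infty)$, as follows.

(i) On $(0,\alpha s_1/2]$ the function $s^{1-p}G(s)$ is nondecreasing. It equals $1$ near $0$ and $\alpha^{1-p}$ near $\alpha s_1/2$.

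(ii) On $[\alpha s_1/2,2\alpha A_+]$ we set $G(s)=G_0(s/\alpha)$.

(iii) For $s\ge2\alpha A_+$ we require $s^{p-1}\le G(s)\le\max\{s^{p-1},\mu^2+2\eta\}+\eta$, with $G(s)=s^{p-1}$ for large $s$.

For small $\alpha$ this is possible, and
\[
0\le G-s^{p-1}\le\mu^2+3\eta\le5\Omega^2 .
\]
The function $G$ satisfies (G1) and (G2), with parameters $\alpha s_1$, $\alpha s_2$, $\alpha A_\pm$. The ratio in Proposition \ref{global} is thus independent of $\alpha$. Since $p\ge3$ we may take $\gamma=1$ in \eqref{rad}, which gives
\begin{equation}\label{small}
\mathcal B(T)\le C\alpha^2,
\end{equation}
with $C$ and $R_1$ independent of $\alpha$ and $T$.

To solve \eqref{back} we use the local in time Strichartz estimate for variable coefficients, see \cite{Tat}. On a time interval $I\ni t_0$ of length at most $1$ it states that
\[
\|\nabla_{t,x}v\|_{L^\infty_IL^2}+\|v\|_{L^5_IL^{10}}\lesssim\|\nabla_{t,x}v(t_0)\|_{L^2}+\|\Box_{g'}v\|_{L^1_IL^2}.
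\]
The nonlinearity satisfies
\[
|f(u)-f(u')|\le\Big(C\big(|u|^4+|u'|^4\big)+C_G\big(|u|^2+|u'|^2\big)\Big)|u-u'|,
\]
where only $C_G$ depends on $\alpha$. By \eqref{shell} and the boundedness of $U$, the functions $1_D\tU$ and $1_D\BK\tU$ are bounded in $L^2\cap L^\infty$ and in $L^2$ respectively, uniformly in $t$.

The contraction principle now solves \eqref{back} starting from any data of sufficiently small energy. The smallness required is independent of $\alpha$, because the terms involving $C_G$ or $\tU$ gain a power of $|I|$. The length of the interval depends on $\alpha$, but not on $t_0$ or $T$. We fix $\alpha$ so small that Lemma \ref{backbd} and \eqref{small} keep the energy of $v$ below this threshold. Then $v$ exists on $[0,T]$. Its energy, and its $L^5L^{10}$ norm on unit time intervals, are bounded independently of $T$.

Along a sequence $T\to\infty$ the functions $v$ converge weakly in these spaces, and strongly in $L^5_{loc}$ of space-time. The limit solves the equation in \eqref{back} for all $t\ge0$ and is supported in $\overline D$. Its right hand side is in $L^1_{t,loc}L^2$, so it is continuous in the energy space. Thus $u=\tU+v$ is a global solution of \eqref{nlw}, and it has finite energy by Lemma \ref{backbd} and Fatou's lemma. It equals $U$ for $\tv\ge H(r)$. Finally, \eqref{cons} gives
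\[
\int_{r>R_1}e[u](t)\,dr\,dS=\int_{r>R_1}e[u](0)\,dr\,dS+\omega\Phi\,t ,
\]
while the energy in $r\le R_1$ is constant. Since $\omega\Phi>0$, the theorem follows.
\end{proof}

\end{document}
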